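\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Pm}{\mathbb{P}}
\newcommand{\Em}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Inter-visit times and the range of recurrent L\'evy flights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For L\'evy flights on $\Z$ of index $\alpha\in(1,2)$, we obtain two-sided
estimates for the law of the time $\tau_n$ between the discoveries of the
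$n$-th and the $(n+1)$-th distinct site. The estimates hold at every large $n$
and at all times. They establish the algebraic and exponential regimes predicted
by R\'egnier, Dolgushev, Redner and B\'enichou. We also show that $\tau_n$
converges in law, and we prove a local limit theorem for the number of distinct
sites visited.
\end{abstract}

\section{Introduction}

The number $R_k$ of distinct sites visited by a random walk in $k$ steps has
been studied since \cite{DE}. For walks with infinite variance, its mean was
found in \cite{GW} and its limit laws in \cite{LR}; functional versions can be
found in \cite{CSS,Bac}. For a centered walk on $\Z$ in the domain of normal
attraction of a stable law of index $\alpha\in(1,2)$, it is shown in \cite{LR}
that $k^{-1/\alpha}R_k$ has a random limit. The visited set of such a walk has
many holes, and its boundary was investigated in \cite{DGK}.

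Much less is known about the individual increments of the range. Let $\tau_n$ be
the time that the walk needs to find a new site after it has found $n$ sites.
For the simple random walk on $\Z$ this is an exit time from an interval. In
general it is the exit time from a random set which the walk itself has created.
The longest waits of the planar simple random walk were considered in \cite{DPR}.
R\'egnier, Dolgushev, Redner and B\'enichou \cite{RDRB} proposed a universal
description of the law of $\tau_n$. For L\'evy flights on $\Z$, with step law
proportional to $|x|^{-1-\alpha}$ and $1<\alpha<2$, it reads
\begin{equation}\label{pred}
\Pm(\tau_n=t)\approx
\begin{cases}
t^{-1-1/\alpha}, & 1\ll t\ll n^{\alpha},\\
n^{-1-\alpha}\exp(-\mathrm{const}\cdot t/n^{\alpha}), & t\gg n^{\alpha},
\end{cases}
\end{equation}
where the first regime does not depend on $n$. The derivation in \cite{RDRB}
rests on a mean-field renewal equation, which neglects the correlations between
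return times and the location of the unvisited sites, and it is supported by
simulations. To our knowledge \eqref{pred} has not been proved.

It is not hard to estimate the number of indices $j\le n$ with $\tau_j>t$. The
difficulty is that \eqref{pred} concerns a single index. For $t$ of order
$n^\alpha$ there are only $O(1)$ such indices, and one has to show that each
large $n$ is one of them with probability of order $1/n$. This is a local
statement about the size of the range. The limit theorems mentioned above give
no information at that resolution.

We get around this difficulty by stretching the path. We find an interval that
the walk has covered twice, and we lengthen by $u$ one long jump in every passage
across it. The new path has the same duration, it visits exactly $u$ more sites,
and its later discoveries occur at the same times. For $u$ small compared with
$n$, its probability is almost unchanged. Comparing counts of paths by modifying
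them at a pattern is an idea that goes back to Kesten's work on self-avoiding
walks \cite{Kes}. Here the modification is not local, since it translates a whole
part of the range.

With this approach we prove \eqref{pred}, up to constants, for all large $n$ and
all $t$, and we identify the limit law of $\tau_n$. We also strengthen the limit
theorem of \cite{LR} to a local limit theorem. The walk need not be symmetric.

Section \ref{sec:2} contains the assumptions and the classical facts that we
use. The results are stated in Section \ref{sec:3}, together with some examples.
The stretching construction and the proofs of the theorems are given in Section
\ref{sec:4}.

\section{Preliminaries}\label{sec:2}

Let $S_k=\xi_1+\dots+\xi_k$, where the $\xi_i$ are independent with common law
$p$ on $\Z$. Throughout, $1<\alpha<2$ and we assume the following.
\begin{itemize}
\item[(H1)] $\Em\xi_1=0$, and $x^{1+\alpha}p(\pm x)\to c_\pm\in(0,\infty)$ as
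$x\to+\infty$.
\item[(H2)] There are $C_0>0$ and $x_0\in\mathbb N$ such that
$p(\pm(x+1))\ge e^{-C_0/x}p(\pm x)>0$ for all $x\ge x_0$.
\end{itemize}
Such a walk is recurrent and strongly aperiodic. Intervals of sites and of times
consist of integers. Put $S[i,j]=\{S_m:i\le m\le j\}$ and
\[
R_k=|S[0,k]|,\qquad T_n=\min\{k:R_k=n\},\qquad \tau_n=T_{n+1}-T_n .
\]
We call $T_1=0,T_2,\dots$ the \emph{discovery times}. We also write
$M_k=\max_{i\le k}|S_i|$, $H_B=\min\{k\ge0:S_k\in B\}$ and $H_x=H_{\{x\}}$. The
law of the walk started at $y$ is $\Pm_y$, and $\|\cdot\|_q$ is the norm of
$L^q(\Pm)$. The constants $c,C>0$ may change from line to line. They depend only
on $p$ unless we say otherwise.

By (H1), $k^{-1/\alpha}S_{\lfloor k\,\cdot\rfloor}$ converges in law to a
strictly $\alpha$-stable process $Y$ with jumps of both signs. Gnedenko's local
limit theorem \cite[Chapter 4]{IL} gives
\begin{equation}\label{sup}
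\sup_x\Pm(S_k=x)\le Ck^{-1/\alpha}.
\end{equation}
Truncating the steps at $y$ and applying Kolmogorov's inequality, we have
\begin{equation}\label{max}
\Pm(M_k>y)\le Cky^{-\alpha},\qquad\text{and hence}\qquad
\Em M_k\le Ck^{1/\alpha}.
\end{equation}
Moreover, there is $r_0$ such that
\begin{equation}\label{conf}
\Pm(M_k\le r)\ge c\exp(-Ck/r^\alpha)\qquad\text{for }r\ge r_0,\ k\ge0 .
\end{equation}
Indeed, fix a small $\theta>0$. In $\lceil\theta r^\alpha\rceil$ steps, with
probability at least $c$, the walk stays within $r/2$ of its starting point and
ends on a prescribed side of it. We choose each time the side facing the origin.

We need two facts from the potential theory of recurrent walks. Let $\varrho(x)$
be the probability of hitting $x\ne0$ before returning to $0$, and let $\varphi$
be the characteristic function of $\xi_1$. By \cite[Sections 28 and 29]{Spi},
\[
\frac1{\varrho(x)}=\frac1{\varrho(-x)}
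=\frac1\pi\int_{-\pi}^{\pi}\frac{1-\cos x\theta}{1-\varphi(\theta)}\,d\theta .
\]
Since $|1-\varphi(\theta)|\ge c|\theta|^\alpha$ on $[-\pi,\pi]$, it follows that
\begin{equation}\label{esc}
\varrho(x)\ge c|x|^{1-\alpha}.
\end{equation}
Since the variance is infinite, for every finite nonempty set $B$,
\begin{equation}\label{harm}
\lim_{|y|\to\infty}\Pm_y(S_{H_B}=z)\quad\text{exists for all }z\in B;
\end{equation}
see \cite[Section 30, T1]{Spi}.

Finally, let $\Lambda$ be the Lebesgue measure of $\{Y_s:0\le s\le1\}$. By
\cite[Theorem 7.1]{LR},
\begin{equation}\label{LR}
k^{-1/\alpha}R_k\longrightarrow\Lambda\qquad\text{in law}.
\end{equation}

\section{Main results}\label{sec:3}

The three theorems of this section are proved in Section \ref{sec:4}.

\subsection{Inter-visit times}

Our first result covers both regimes of \eqref{pred} and the crossover between
them.

\begin{thm}\label{thm:1}
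There are $c,C>0$ and $n_0$ such that, for all $n\ge n_0$ and all integers
$t\ge1$,
\begin{equation}\label{main}
c\,t^{-1-1/\alpha}e^{-Ct/n^\alpha}\le\Pm(\tau_n=t)
\le C\,t^{-1-1/\alpha}e^{-ct/n^\alpha}.
\end{equation}
\end{thm}

Summing over $t$ gives the growth of the moments, which for integer orders was
also predicted in \cite{RDRB}. Here $\asymp$ means equality up to constants that
do not depend on $n$.

\begin{cor}
For $q>0$ and $n\ge n_0$,
\[
\Em\tau_n^q\asymp
\begin{cases}
1,&q<1/\alpha,\\ \log n,&q=1/\alpha,\\ n^{\alpha q-1},&q>1/\alpha .
\end{cases}
\]
In particular $\Em\tau_n\asymp n^{\alpha-1}$, and
$\operatorname{Var}(\tau_n)/(\Em\tau_n)^2\asymp n$ for large $n$.
\end{cor}

The next result shows that the early regime does not depend on $n$ in the limit.
The limit law is that of the wait which follows the discovery of a remote site.

\begin{thm}\label{thm:2}
As $n\to\infty$, $\tau_n$ converges in law to a finite random variable
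$\tau_\infty$. For every integer $t\ge1$,
\[
\Pm(\tau_\infty>t)=\lim_{|x|\to\infty}\Pm\big(S[H_x,H_x+t]\subset S[0,H_x]\big)
\]
and
\[
c\,t^{-1-1/\alpha}\le\Pm(\tau_\infty=t)\le C\,t^{-1-1/\alpha}.
\]
\end{thm}

\begin{rmk}
In \cite{RDRB} the two regimes are combined into a scaling form
$n^{-1-\alpha}\psi(t/n^\alpha)$. Theorem \ref{thm:1} places
$n^{1+\alpha}\Pm(\tau_n=t)$ between two functions of $t/n^\alpha$ of the
predicted shape. We do not prove convergence to a single function $\psi$, and we
do not determine the amplitude of the algebraic regime. The predictions of
\cite{RDRB} for walks on fractals and for marginal or transient walks are not
considered here.
\end{rmk}

\subsection{A local limit theorem for the range}

The same construction gives the local version of \eqref{LR}.

\begin{thm}\label{thm:3}
The random variable $\Lambda$ has a continuous density $f$ on $(0,\infty)$, and
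\[
\lim_{k\to\infty}\ \sup_{n\ge1}\Big|k^{1/\alpha}\,\Pm(R_k=n)
-f\big(nk^{-1/\alpha}\big)\Big|=0 .
\]
In addition, for all $k,n\ge1$ and $x=nk^{-1/\alpha}$,
\begin{equation}\label{locbd}
k^{1/\alpha}\,\Pm(R_k=n)\le C\exp\big(-c(x+x^{-\alpha})\big).
\end{equation}
\end{thm}

\subsection{Examples}

The L\'evy flight simulated in \cite{RDRB} has step law
\[
p(x)=\frac1{2\zeta(1+\alpha)|x|^{1+\alpha}},\qquad x\ne0 .
\]
It satisfies (H1), and it satisfies (H2) with $C_0=1+\alpha$ and $x_0=1$.

The walk associated with the fractional Laplacian on $\Z$ has $p(x)$
proportional to $\Gamma(|x|-\alpha/2)/\Gamma(|x|+1+\alpha/2)$ for $x\ne0$. For
$x\ge1$ we have $p(x+1)/p(x)=1-(1+\alpha)/(x+1+\alpha/2)$, so both assumptions
hold again.

For an asymmetric example, take $p(\pm x)=c_\pm x^{-1-\alpha}$ for $x\ge2$ with
small $c_\pm>0$, and put the remaining mass on $\pm1$ so that the mean is zero.

\section{Proofs of the main results}\label{sec:4}

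\subsection{Covering and hitting estimates}

The first lemma also follows from the invariance principles for local times in
\cite{JP,Bor}. We include a direct proof by chaining.

\begin{lem}\label{lem:cover}
For every $\eps>0$ there is $K$ such that
\[
\Pm\big([-r,r]\subset S[0,Kr^\alpha]\big)\ge1-\eps
\qquad\text{for all integers }r\ge1.
\]
\end{lem}

\begin{proof}
We may assume that $r=2^d$. For $x\ne y$, let $V_j(x,y)$ be the number of visits
to $y$ between the first and the $(j+1)$-th visit to $x$. It is a sum of $j$
i.i.d.\ nonnegative variables with mean $1$ and second moment at most
$2/\varrho(y-x)$. The exponential Chebyshev inequality, with
$e^{-v}\le1-v+v^2/2$ for $v\ge0$, and \eqref{esc} give
\begin{equation}\label{low}
\Pm\big(V_j(x,y)\le j-h\big)\le\exp\big(-ch^2|x-y|^{1-\alpha}/j\big),\qquad h>0 .
\end{equation}
Put $m_0=m=\lceil K_1r^{\alpha-1}\rceil$ and
$m_{i+1}=m_i-\lceil m/(4(i+1)^2)\rceil$ for $0\le i\le d$. These numbers are
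positive if $K_1$ is large. Let $D_{-1}=\{0\}$ and $D_i=2^{d-i}\Z\cap[-r,r]$.
Give each $y\in D_i\setminus D_{i-1}$ a parent $y'\in D_{i-1}$ at distance
$2^{d-i}$. By \eqref{low}, outside an event of probability at most
\[
\sum_{i\ge0}2^{i+1}\exp\big(-cK_12^{i(\alpha-1)}(i+1)^{-4}\big),
\]
we have $V_{m_i}(y',y)>m_{i+1}$ for all such $i$ and $y$. The sum is less than
$\eps/2$ for large $K_1$. Let $\sigma$ be the time of the $m$-th return to $0$.
By induction on $i$, every site of $D_i$ has then been visited more than
$m_{i+1}$ times by time $\sigma$. Thus $[-r,r]\subset S[0,\sigma]$.

Let $T$ be the first return time to $0$. Time reversal and \eqref{max} give
$\Em(T\wedge k)=\Em R_{k-1}\le Ck^{1/\alpha}$. Hence
$\Pm(\sigma>k)\le Cmk^{1/\alpha-1}$, which is less than $\eps/2$ for
$k=\lfloor Kr^\alpha\rfloor$ and large $K$.
\end{proof}

Let $N(n,t)$ be the largest number of times among $T_1,\dots,T_n$ that are
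pairwise more than $t$ apart. Note that $\#\{j\le n:\tau_j>t\}\le N(n,t)\le n$.

\begin{lem}\label{lem:tails}
For integers $n,k\ge1$ and $t\ge0$ we have
\begin{gather}
\Pm(R_k\ge n)\le Ce^{-cn/k^{1/\alpha}},\qquad
\Pm(T_n>k)\le Ce^{-ck/n^\alpha},\label{tails}\\
\|N(n,t)\|_2\le C\big(1+n(t\vee1)^{-1/\alpha}\big).\label{N}
\end{gather}
Moreover, the exit time from any set of $n$ sites, from any starting point,
exceeds $k$ with probability at most $Ce^{-ck/n^\alpha}$.
\end{lem}

\begin{proof}
By \eqref{max} there is an integer $m\le Ck^{1/\alpha}$ with
$\Pm(2M_k\ge m)\le1/2$. The strong Markov property at $T_1,T_{m+1},T_{2m+1},\dots$
gives $\Pm(R_k>jm)\le2^{-j}$, which is the first bound. Take $K$ from Lemma
\ref{lem:cover} with $\eps=1/2$. In any $Kn^\alpha$ consecutive steps the walk
visits more than $n$ sites with probability at least $1/2$. This gives the second
bound and the last assertion.

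For \eqref{N} we may assume that $r=\lfloor(t/K)^{1/\alpha}\rfloor\ge1$. Let
$\gamma_1=0$, and let $\gamma_{i+1}$ be the first discovery time larger than
$\gamma_i+t$. Then $N(n,t)\ge m$ implies $\gamma_m\le T_n$. Call $i$ a success if
$S[\gamma_i,\gamma_i+t]\supset S_{\gamma_i}+[-r,r]$. The successes are
independent and have probability at least $1/2$. After a success at $i$, every
later $S_{\gamma_j}$ is at distance more than $r$ from $S_{\gamma_i}$. So the
intervals $S_{\gamma_i}+[0,r]$ of the successes are disjoint. If
$\gamma_m\le T_n$, there are therefore at most $n/r$ successes among
$1,\dots,m-1$. For $m\ge4n/r+2$ this has probability at most $e^{-cm}$, and
\eqref{N} follows.
\end{proof}

The averaging argument in the next proof is that of \cite[Lemma 2.1]{NPZ}.

\begin{lem}\label{lem:surprise}
For all $B\subset\Z$, $y\in\Z$ and $s\ge1$, we have $\Pm_y(H_B=s)\le C/s$.
\end{lem}

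\begin{proof}
Let $s\ge4$. For every integer $m\in[0,s/2]$,
\[
\Pm_y(H_B=s)\le\sum_z\Pm_y(S_{s-m}=z)\,\Pm_z(H_B=m).
\]
Summing over $m$ gives
$\frac s2\Pm_y(H_B=s)\le\sum_x\max_{s/2\le v\le s}\Pm(S_v=x)$. If $S_v=x$, one of
the two halves of the path has a displacement of size at least $|x|/2$. Applying
\eqref{sup} to the other half, we get
$\Pm(S_v=x)\le Cs^{-1/\alpha}\Pm(M_s\ge|x|/2)$. The sum over $x$ is bounded by
\eqref{max}.
\end{proof}

\subsection{Stretching a path}

A \emph{path} is a finite sequence $w=(w_0,\dots,w_k)$ of integers with $w_0=0$.
Its weight is $P(w)=\prod_ip(w_i-w_{i-1})$, and $P(\cW)=\sum_{w\in\cW}P(w)$ for a
set $\cW$ of paths. We define $w[i,j]$, $R_i(w)$ and $T_j(w)$ as for the walk.

\begin{defn}
Let $\ell\in\mathbb N$, $K\ge1$ and $s=\lceil K\ell^\alpha\rceil$. For a block of
times $[a,a+s]$ put $z=w_a$. Let $a'$ be the first time after $a$ at which
$w_{a'}=z$ and $w[a,a']\supset z+[-2\ell,2\ell]$. The block is an
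\emph{$(\ell,K)$-pattern} of $w$ if
\begin{itemize}
\item[(P1)] $a'\le a+s$, and $w[a',a+s]$ contains the whole interval
$I=[\min w[a,a'],\max w[a,a']]$;
\item[(P2)] $|w_i-z|\le K\ell$ for $a\le i\le a+s$.
\end{itemize}
We call the part of the path between $a$ and $a'$ the \emph{loop} of the pattern.
\end{defn}

Being a pattern depends only on the increments inside the block.

\begin{lem}\label{lem:pattern}
{\rm(i)} For every $\eta>0$ there is $K$ such that, for all $\ell\ge1$, a given
block of the walk is an $(\ell,K)$-pattern with probability at least $1-\eta$.

{\rm(ii)} There is $K_0\in\mathbb N$ such that the following holds for all
integers $m\ge1$ and $r\ge r_0$. With probability at least $c$, there is a time
$k$ with $m\le R_k\le m+K_0r$ and
\[
S_i+[-r,r]\subset S[0,k]\qquad\text{for all }k\le i\le k+\lceil r^\alpha\rceil .
\]
In particular $\tau_j>\lceil r^\alpha\rceil$ for $j=R_k$.
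\end{lem}

\begin{proof}
(i) We apply Lemma \ref{lem:cover} and \eqref{max} repeatedly, choosing
$K_1,\dots,K_5$ in turn so that each of the following stages fails with
probability at most $\eta/4$. In $K_1\ell^\alpha$ steps the walk covers
$z+[-2\ell,2\ell]$ and stays within $K_2\ell$ of $z$. In the next $K_3\ell^\alpha$
steps it returns to $z$ and stays within $K_4\ell$ of $z$. In the $K_5\ell^\alpha$
steps after $a'$ it covers $z+[-K_4\ell,K_4\ell]$. Then (P1) holds for
$K\ge K_1+K_3+K_5$. By \eqref{max}, (P2) fails with probability at most
$CK^{1-\alpha}$.

(ii) Apply (i) with $\ell=r$ and $\eta=1/2$ to the walk after $T_m$. With
probability at least $1/2$ it completes the loop without leaving $z+[-Kr,Kr]$.
Let $k$ be the end of the loop, which is a stopping time. By \eqref{conf}, with
conditional probability at least $c$ the walk then stays within $r$ of $z$ for
$\lceil r^\alpha\rceil$ steps.
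\end{proof}

A \emph{crossing} of the open interval $(z,z+\ell)$ by $w$ is a time interval
$[i,j]$ such that one of $w_i,w_j$ is at most $z$, the other is at least
$z+\ell$, and $z<w_m<z+\ell$ for $i<m<j$. Its \emph{leading step} is its longest
step in the direction of the crossing; in case of a tie we take the first one.
Put
\[
\kappa(w;z,\ell)=\sum_{\text{crossings of }(z,z+\ell)}
\frac1{|\text{leading step}|},
\]
and let $\kappa^*(n,\ell)$ be the supremum over $z$ of this quantity for the path
$(S_0,\dots,S_{T_{2n+1}})$.

\begin{lem}\label{lem:kappa}
For $q\ge1$ and $1\le\ell\le n$ we have
$\|\ell\kappa^*(n,\ell)\|_q\le C_q(n/\ell)^\alpha$.
\end{lem}

\begin{proof}
Let $\sigma_0=0$, and let $\sigma_{m+1}$ be the first time after $\sigma_m$ at
which the walk is at distance at least $\ell/4$ from $S_{\sigma_m}$. Let $b_m^+$
be the longest upward step made after $\sigma_m$, up to the first time at which
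the walk is at least $\ell/4$ above $S_{\sigma_m}$. Define $b_m^-$ in the same way
for the downward direction, and put $\Gamma_m=\ell/b_m^++\ell/b_m^-$. The variable
$\Gamma_m$ is independent of the past at $\sigma_m$.

For $b\ge1$ and $0<\theta\le1/b$, (H1) gives
\[
\Em\big(e^{\theta\xi_1};\xi_1\le b\big)
\le\Pm(\xi_1\le b)+C\,\Em\min(\theta^2\xi_1^2,\theta|\xi_1|)
\le1-cb^{-\alpha}+C\theta^\alpha ,
\]
where we used $\Em(\xi_1;\xi_1\le b)\le0$. For $\theta=c'/b$ with $c'$ small, the
process $e^{\theta S_k}\one_{\{\xi_1,\dots,\xi_k\le b\}}$ is thus a
supermartingale. Hence $\Pm(b_m^+\le b)\le e^{-c\ell/b}$. The same holds for
$b_m^-$, so $\|\Gamma_m\|_q\le C_q$.

Consider an upward crossing $[i,j]$ of $(z,z+\ell)$ with leading step $b$. The
interval $(i,j]$ contains one of the times $\sigma_m$, and we take the first one.
Both $S_i$ and $S_{\sigma_m-1}$ are at distance less than $\ell/4$ from
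$S_{\sigma_{m-1}}$. So if $b<\ell/4$, then $S_{\sigma_m}<z+3\ell/4$, and therefore
$b_m^+\le b$. In all cases $\ell/b\le4+\Gamma_m$. Downward crossings are treated
in the same way, and different crossings give different $m$. Consequently
\[
\ell\kappa^*(n,\ell)\le\sum_{m\ge1}(4+\Gamma_m)\one_{\{\sigma_m\le T_{2n+1}\}} .
\]
By \eqref{max}, the i.i.d.\ increments $\sigma_{m+1}-\sigma_m$ exceed
$c\ell^\alpha$ with probability at least $1/2$. Together with \eqref{tails}, this
gives $\Pm(\sigma_m\le T_{2n+1})\le C\exp(-cm(\ell/n)^\alpha)$. Minkowski's
inequality and the independence noted above finish the proof.
\end{proof}

Suppose now that $[a,a+s]$ is an $(\ell,K)$-pattern of $w$, and let $z=w_a$. Since
$w_a=w_{a'}=z$, each crossing of $(z,z+\ell)$ either lies in $[a,a']$ or shares no
step with it. In the second case we call it an \emph{outer} crossing. For
$0\le u\le\ell$, the \emph{stretched path} $w^u$ is obtained by increasing by $u$
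the length of the leading step of every outer crossing. All other steps are kept.

\begin{lem}\label{lem:stretch}
Fix $a,\ell,K$ and $0\le u\le\ell$, and write $\kappa=\kappa(w;w_a,\ell)$.
\begin{itemize}
\item[\rm(i)] For every $i\ge a+s$, up to a translation that does not depend on
$i$,
\begin{equation}\label{set}
w^u[0,i]=\big(A\cap(-\infty,z]\big)\cup(z,z+\ell+u)\cup
\big(u+A\cap[z+\ell,\infty)\big),
\end{equation}
where $A=w[0,i]$. In particular $R_i(w^u)=R_i(w)+u$.
\item[\rm(ii)] The map $w\mapsto w^u$ is injective.
\item[\rm(iii)] If $u\kappa\le1/x_0$, then $P(w^u)\ge e^{-C_0u\kappa}P(w)$ and
$\kappa(w^u;w^u_a,\ell)\ge\kappa/2$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $u\ge1$, and we translate $w^u$ so that $w^u_a=z$. Upward and
downward crossings alternate. Hence $w^u_i=w_i+ue_i$ with $e_i\in\{0,1\}$, where
$e_i=0$ on $[a,a']$ and
\begin{equation}\label{label}
e_i=0\ \text{ if }w_i\le z,\qquad e_i=1\ \text{ if }w_i\ge z+\ell,
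\qquad\text{for }i\notin(a,a').
\end{equation}

(i) By (P1), every site of $A$ is visited at a time outside $(a,a')$. At these
times, by \eqref{label}, $w^u$ visits the first and third sets in \eqref{set}, and
otherwise only sites of $(z,z+\ell+u)$. The loop is unchanged. It covers
$(z,z+\ell+u)$, because $u\le\ell$. It stays in $I$, which is contained in the
right-hand side of \eqref{set}, because $z+[-2\ell,2\ell]\subset I\subset A$. This
proves \eqref{set}. Since $(z,z+\ell)\subset A$, the number of sites increases by
exactly $u$.

(ii) As the loop is unchanged, $a'$ can be read off from $w^u$. By \eqref{label},
the outer crossings of $w$ are exactly the crossings of $(z,z+\ell+u)$ by $w^u$
outside the loop. In each of them the lengthened step is the unique longest step
in the direction of the crossing. Shortening these steps by $u$ recovers $w$.

(iii) Every leading step has length $b\ge ux_0$. By (H2), lengthening it
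multiplies the weight by at least $e^{-C_0u/b}$. This gives the first claim. An
outer crossing with leading step $b$ becomes a crossing of $(z,z+\ell+u)$ with
leading step $b+u\le2b$. The latter contains a crossing of $(z,z+\ell)$ in the
same direction, whose leading step is at most $2b$. The crossings in the loop are
unchanged, and the second claim follows.
\end{proof}

\begin{defn}
For $n\ge1$, let $\cA_n$ be a set of paths, each of which visits exactly $n$
sites. The family $(\cA_n)$ is \emph{elastic} if the following holds. Whenever
$w\in\cA_n$ has an $(\ell,K)$-pattern $[a,a+s]$ with $R_{a+s}(w)<n/2$, we have
$w^u\in\cA_{n+u}$ for all $0\le u\le\ell$. With the family we associate the
counts
\[
Z_n=\#\{k:(S_0,\dots,S_k)\in\cA_n\},\qquad\text{so that}\quad\Em Z_n=P(\cA_n).
\]
\end{defn}

In the situation of this definition, $w^u$ has the same duration as $w$, and Lemma
\ref{lem:stretch}(i) gives $T_{j+u}(w^u)=T_j(w)$ for $n/2\le j\le n$. So, for
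fixed integers $t,k,k',r,s$, the following counts come from elastic families.
\begin{itemize}
\item[(E1)] $Z_n=\one\{\tau_n>t\}$. Here the path ends at time $T_n+t$.
\item[(E2)] $Z_n=\one\{R_k=n\}$. Here it ends at time $k$.
\item[(E3)] $Z_n=\one\{\tau_{n-r}>t,\ T_n-T_{n-r}\le s\}$ for $n\ge2r\ge2$, and
$Z_n=0$ for $n<2r$. Here it ends at time $T_n$.
\item[(E4)] $Z_n=\one\{T_{n-1}\le k<T_n\le k'\}$ for $n\ge2$, and $Z_1=0$. Here it
ends at time $T_n$.
\item[(E5)] $Z_n=\#\{i:R_i=n,\ S_i+[-r,r]\subset S[0,i]\}$.
\end{itemize}
For (E5), observe from \eqref{set} that stretching lengthens by $u$ the maximal
interval of visited sites containing $z$, and moves the other maximal intervals
rigidly. The endpoint of the path moves with its interval, or by $0$ or $u$ if it
lies in the lengthened one. Its distance to the unvisited sites therefore does not
decrease.

\subsection{A comparison inequality}

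All three theorems rely on the next result.

\begin{prop}\label{prop}
For every $\eps\in(0,1]$ there is $C_\eps$ such that, for every elastic family and
all $1\le u\le n$,
\begin{equation}\label{key}
\Em Z_n\le(1+\eps)\,\Em Z_{n+u}+C_\eps\frac u{n^2}D_n,
\qquad\text{where } D_n=\Big\|\sum_{j=n}^{2n}Z_j\Big\|_2 .
\end{equation}
\end{prop}

\begin{proof}
Choose $0<\eta\le\min(1/4,1/x_0)$ with $e^{C_0\eta}/(1-2\eta)\le1+\eps$, and take
$K$ from Lemma \ref{lem:pattern}(i). In this proof the constants may depend on
$\eps$. For each level $0\le h\le H=\lfloor\log_4n\rfloor$ put
\[
\ell_h=\lfloor n4^{-h}\rfloor,\qquad s_h=\lceil K\ell_h^\alpha\rceil,\qquad
\theta_h=2^hs_h\le Cn^\alpha2^{-h}.
\]
The blocks of level $h$ are $[is_h,(i+1)s_h]$ for $0\le i<2^h$. For these blocks,
a pattern means an $(\ell_h,K)$-pattern. Call $w\in\cA_n$ \emph{$h$-regular} if
$T_{\lceil n/2\rceil}(w)>\theta_h$ and at least $(1-2\eta)2^h$ blocks of level $h$
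are patterns.

\medskip\noindent\emph{Step 1: an exceptional event.}
Let $B_h$ be the event that the walk satisfies at least one of the following.
\begin{itemize}
\item[(a)] $T_{\lceil n/2\rceil}\le\theta_h$.
\item[(b)] More than $\frac32\eta2^h$ blocks of level $h$ are not patterns.
\item[(c)] Some interval of length $4K\ell_h$ contains $S_{is_h}$ for more than
$\frac12\eta2^h$ indices $i<2^h$.
\end{itemize}
We claim that
\begin{equation}\label{Bh}
\Pm(B_h)\le C\exp(-c2^{h/\alpha}).
\end{equation}
For (a) this follows from \eqref{tails}, and for (b) from the independence of the
blocks. For (c), let $X_x=\#\{i<2^h:|S_{is_h}-x|\le4K\ell_h\}$. By \eqref{sup},
\[
\sup_x\Em X_x\le1+C\sum_{1\le i<2^h}i^{-1/\alpha}\le m
\]
for an integer $m\le C2^{h(1-1/\alpha)}$. Markov's inequality and the strong
Markov property give $\Pm(X_x>2mj)\le2^{-j}$. We apply this to the walk restarted
at each of the $2^h$ times $is_h$, and obtain \eqref{Bh}.

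\medskip\noindent\emph{Step 2: averaging over the amount of stretching.}
Let $\cW_{h,i}$ be the set of $w\in\cA_n$ such that
$T_{\lceil n/2\rceil}(w)>\theta_h$ and the $i$-th block of level $h$ is a pattern.
Paths in this set are stretched at that block. Put
\[
V(w)=n\max\Big\{\frac1{\ell_h},\frac{\kappa(w;w_{is_h},\ell_h)}\eta\Big\},\qquad
V_h^*=n\max\Big\{\frac1{\ell_h},\frac{\kappa^*(n,\ell_h)}\eta\Big\}.
\]
By Lemma \ref{lem:kappa},
\begin{equation}\label{V}
\|V_h^*\|_q\le C_q(n/\ell_h)^{1+\alpha}\le C_q64^h .
\end{equation}
Call an integer $v$ \emph{admissible} for $w$ if $0\le v\le n/V(w)$. In that case
$w^v\in\cA_{n+v}$, we have $n+v\le2n$, and Lemma \ref{lem:stretch}(iii) gives
\begin{equation}\label{RN}
P(w)\le e^{C_0\eta}P(w^v),\qquad
V(w)\le2V_h^*\ \text{ if the walk begins with }w^v .
\end{equation}

Let $\cW\subset\cW_{h,i}$. Let $B$ be an event which occurs whenever the walk
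begins with $w^v$ for some $w\in\cW$ and some admissible $v$. Each $w$ has at
least $n/V(w)$ admissible values of $v$. By \eqref{RN}, the injectivity of
$w\mapsto w^v$ for each $v$, H\"older's inequality and \eqref{V},
\begin{align}
P(\cW)&\le\frac Cn\sum_{w\in\cW}\ \sum_{v\text{ admissible}}V(w)P(w^v)
\le\frac Cn\sum_{v=0}^n\Em\big(Z_{n+v}V_h^*;B\big)\notag\\
&\le C\,64^h\,\Pm(B)^{1/4}\,\frac{D_n}n .\label{avg}
\end{align}

\medskip\noindent\emph{Step 3: irregular paths.}
Let $h\ge1$, and suppose that $w\in\cW_{h,i}$ is not $(h-1)$-regular. We show that
$B_{h-1}$ occurs if the walk begins with $w^v$ for an admissible $v$.

If $T_{\lceil n/2\rceil}(w)\le\theta_{h-1}$, then (a) holds by Lemma
\ref{lem:stretch}(i). Otherwise, more than $2\eta2^{h-1}$ blocks of level $h-1$
are not patterns of $w$. Suppose that one of them is a pattern of $w^v$. Then it
contains a lengthened step. With $z'=w^v_{is_h}$, the segment between the two ends
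of that step meets $[z',z'+2\ell_h]$. By (P2), the block starts at a site of the
interval
\[
[z'-K\ell_{h-1},\,z'+2\ell_h+K\ell_{h-1}],
\]
whose length is at most $4K\ell_{h-1}$. Hence (b) or (c) holds at level $h-1$.

An $h$-regular path belongs to one of the $2^h$ sets $\cW_{h,i}$. By \eqref{Bh}
and \eqref{avg}, the paths that are $h$-regular but not $(h-1)$-regular have total
weight at most $C\,128^h\exp(-c2^{h/\alpha})D_n/n$. The paths of $\cA_n$ that are
not $H$-regular have total weight at most
\[
\Em(Z_n;B_H)\le\Pm(B_H)^{1/2}D_n\le Cn^{-2}D_n .
\]

Now let $\delta=u/n\ge1/n$, and fix
$h=\lfloor\frac1{12}\log_2(1/\delta)\rfloor\le H$. A path that is not $h$-regular
either is not $H$-regular, or is $h'$-regular but not $(h'-1)$-regular for some
$h<h'\le H$. Summing the above bounds, we obtain
\begin{equation}\label{irr}
P\{w\in\cA_n:w\text{ is not $h$-regular}\}\le C\delta D_n/n .
\end{equation}

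\medskip\noindent\emph{Step 4: regular paths.}
By the definition of regularity,
\begin{equation}\label{reg}
(1-2\eta)\,P\{w\in\cA_n:w\text{ is $h$-regular}\}
\le2^{-h}\sum_{i<2^h}P(\cW_{h,i}).
\end{equation}
If $w\in\cW_{h,i}$ and $V(w)\le1/\delta$, then $u$ is admissible. By \eqref{RN}
and injectivity, these paths have total weight at most $e^{C_0\eta}\Em Z_{n+u}$.
To the remaining paths we apply \eqref{avg} with $B=\{V_h^*>1/(2\delta)\}$. Since
$64^h\le\delta^{-1/2}$, \eqref{V} with $q=12$ gives $\Pm(B)\le C\delta^6$. Thus
\[
P(\cW_{h,i})\le e^{C_0\eta}\,\Em Z_{n+u}+C\delta D_n/n .
\]
Combining this with \eqref{irr} and \eqref{reg} proves \eqref{key}.
\end{proof}

We record two consequences. Averaging \eqref{key} over $1\le u\le n$ gives
\begin{equation}\label{up}
\Em Z_n\le\frac Cn\Big\|\sum_{j=n}^{2n}Z_j\Big\|_2 .
\end{equation}
Applying \eqref{key} at $m$ with $u=n-m$ gives, for $\delta\le1/2$ and
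$(1-\delta)n\le m\le n$,
\begin{equation}\label{down}
\Em Z_m\le(1+\eps)\,\Em Z_n+C_\eps\frac\delta n\Big\|\sum_{j\le2n}Z_j\Big\|_2 .
\end{equation}

\subsection{Proofs of Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3}}

\begin{proof}[Proof of Theorem \ref{thm:1}]
\emph{The upper bound.} By \eqref{up} for (E1) and by \eqref{N}, we have
$\Pm(\tau_n>t)\le C(t^{-1/\alpha}+n^{-1})$ for $t\ge1$. For $t\ge2n^\alpha$ we use
the Markov property at $T_n+\lceil n^\alpha\rceil$ and the last assertion of Lemma
\ref{lem:tails}. This gives $\Pm(\tau_n>t)\le Cn^{-1}e^{-ct/n^\alpha}$. Hence, for
all $n\ge1$ and $t\ge0$,
\begin{equation}\label{tailup}
\Pm(\tau_n>t)\le C(t\vee1)^{-1/\alpha}e^{-ct/n^\alpha}.
\end{equation}
Apply Lemma \ref{lem:surprise} at time $T_n+\lfloor t/2\rfloor$, with $B$ the set
of unvisited sites. We get $\Pm(\tau_n=t)\le Ct^{-1}\Pm(\tau_n>\lfloor t/2\rfloor)$,
and the upper bound in \eqref{main} follows.

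\medskip\noindent\emph{The lower bound for large $t$.} Let $\delta\le1/2$, let $n$
be large, and use (E5) with $r=\lfloor\delta n/(2K_0)\rfloor$. By Lemma
\ref{lem:pattern}(ii), the sum of $\Em Z_m$ over $(1-\delta)n\le m\le n$ is at
least $cr^\alpha$. So one of these terms is at least
$c\delta^{\alpha-1}n^{\alpha-1}$, where $c$ does not depend on $\delta$. Also
$\sum_{j\le2n}Z_j\le T_{2n+1}$, and $\|T_{2n+1}\|_2\le Cn^\alpha$ by
\eqref{tails}. Thus \eqref{down} with $\eps=1$ yields
\[
2\,\Em Z_n\ge(c\delta^{\alpha-1}-C\delta)\,n^{\alpha-1}.
\]
Since $\alpha<2$, we can fix $\delta$ so that the bracket is positive.

Let $\sigma$ be the first time counted by $Z_n$. On $\{\sigma<\infty\}$ we have
$Z_n\le T_{n+1}-\sigma$, which has conditional mean at most $Cn^\alpha$ by Lemma
\ref{lem:tails}. Hence $\Pm(\sigma<\infty)\ge c/n$. At time $\sigma$ all sites
within distance $r$ of the walker have been visited, so \eqref{conf} gives
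$\Pm(\tau_n>t)\ge cn^{-1}e^{-Ct/n^\alpha}$ for all $t\ge0$. As long as only $n$
sites have been visited, at least $n$ unvisited sites lie at a distance between
$x_0$ and $x_0+n$ from the walker. The next step hits one of them with probability
at least $cn^{-\alpha}$. Therefore
\begin{equation}\label{large}
\Pm(\tau_n=t+1)\ge cn^{-1-\alpha}e^{-Ct/n^\alpha}\qquad
\text{for }t\ge0,\ n\ge n_0 .
\end{equation}

\medskip\noindent\emph{The lower bound for small $t$.} Let $t\ge0$. Put
$r=\lceil\max(t^{1/\alpha},r_0,4x_0)\rceil$ and $s=\lceil\lambda r^\alpha\rceil$.
We shall choose $\delta\le1/2$, then $\lambda\ge1$, and then $\delta'>0$, and we
assume that $r\le\delta'n$. Define
\[
U_j=\one\{\tau_j>t,\ T_{j+r}-T_j\le s\}.
\]
For $j\ge r$, this is the count $Z_{j+r}$ of (E3).

If $\delta'$ is small, the set of indices $J=[(1-\delta)n,n]$ contains at least
$c\delta n/r$ intervals of the form $[m,m+K_0r]$ at mutual distances at least $r$.
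By Lemma \ref{lem:pattern}(ii), each of them contains an index $j$ with $\tau_j>t$
with probability at least $c$. Pick one such index from every interval that has
one. For the picked indices with $U_j=0$, the times $T_j$ are pairwise more than
$s$ apart. So there are at most $N(n,s)$ of them, and by \eqref{N},
\[
\sum_{j\in J}\Em U_j\ge c\delta\frac nr-C\Big(1+\lambda^{-1/\alpha}\frac nr\Big).
\]
For $\lambda$ large and $\delta'$ small, both depending on $\delta$, we conclude
that $\Em U_j\ge c/r$ for some $j\in J$. Here $c$ does not depend on $\delta$. We
apply \eqref{down} to (E3) at the indices $j+r$ and $n+r$. The norm that appears
there is at most $\|N(4n,t)\|_2\le Cn/r$, so
\[
2\,\Em U_n\ge(c-C\delta)/r .
\]
Fix $\delta$ so that $\Em U_n\ge c_1/r$ with $c_1>0$, and fix $\lambda$ and
$\delta'$ accordingly.

Let $G$ be the event that $\tau_n>t$ and that, at time $T_n+t$, at least $r$ sites
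within distance $Lr$ of the walker are unvisited. If $U_n=1$ and $G$ fails, the
walk must move farther than $Lr$ in the $s$ steps after $T_n+t$. By \eqref{tailup}
and \eqref{max},
\[
c_1/r\le\Pm(G)+\Pm(\tau_n>t)\,\Pm(M_s>Lr)\le\Pm(G)+C\lambda L^{-\alpha}/r .
\]
Fixing $L$ large, we get $\Pm(G)\ge c/r$. On $G$, at least $r/2$ unvisited sites
lie at a distance between $x_0$ and $Lr$ from the walker. The next step hits one
of them with probability at least $cr^{-\alpha}$. Hence
\[
\Pm(\tau_n=t+1)\ge cr^{-1-\alpha}\ge c(t+1)^{-1-1/\alpha}
\qquad\text{if }r\le\delta'n .
\]
If $r>\delta'n$ and $n$ is large, then $t\ge cn^\alpha$, and the lower bound in
\eqref{main} follows from \eqref{large}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Fix $t\ge1$, and define
\[
\chi_x=\one\{S[H_x,H_x+t]\subset S[0,H_x]\},\qquad
\chi_x^L=\chi_x\one\{S[H_x,H_x+t]\subset x+[-L,L]\}.
\]
The variable $\chi_0^L$ depends only on the path from time $H_{[-L,L]}$ on. By
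\eqref{harm}, $\psi_L(y):=\Em_y\chi_0^L$ has a limit $\pi_L$ as $|y|\to\infty$.
Since $0\le\Em_y(\chi_0-\chi_0^L)\le\Pm(M_t>L)$, the limits
$\pi_\infty=\lim_{L\to\infty}\pi_L$ and $\lim_{|x|\to\infty}\Em\chi_x$ exist and
are equal.

We first show that
\begin{equation}\label{ces}
\frac1n\sum_{j\le n}\Pm(\tau_j>t)=\frac1n\sum_x\Em(\chi_x;H_x\le T_n)
\longrightarrow\pi_\infty .
\end{equation}
Replacing $\chi_x$ by $\chi_x^L$ changes the middle expression by at most
$\Pm(M_t>L)$. It is therefore enough to prove that it converges to $\pi_L$ after
this replacement.

Take integers $L''>\max(L,x_0)$ and $L'>2L''$, and let $\zeta_x=H_{x+[-L',L']}$.
At most $(2L'+1)n$ sites satisfy $\zeta_x\le T_n$, and at most $(2L'+1)s$ sites
satisfy $T_n-s<\zeta_x\le T_n$. By the strong Markov property at $\zeta_x$,
\[
\sum_x\Pm(\zeta_x\le T_n<H_x)
\le(2L'+1)\Big(s+n\max_{|y|\le L'}\Pm_y(H_0>s)\Big).
\]
As $s$ is arbitrary, recurrence shows that this sum is $o(n)$. Consequently
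$\sum_x\Pm(\zeta_x\le T_n)=n+o(n)$ and
\begin{equation}\label{ent}
\sum_x\Em(\chi_x^L;H_x\le T_n)
=\sum_x\Em\big(\psi_L(S_{\zeta_x}-x);\zeta_x\le T_n\big)+o(n).
\end{equation}
From a site at distance $d>L'$ from $x$, a step lands in $x+[-L'',L'']$ with
probability at most $CL''d^{-1-\alpha}$. It lands in $x+[-L',L']$ with probability
at least $cL'd^{-1-\alpha}$. The event $\{\zeta_x\ge k,\ T_n\ge k\}$ is determined
at time $k-1$. So, for $|x|>L'$,
\[
\Pm\big(|S_{\zeta_x}-x|\le L'',\ \zeta_x\le T_n\big)
\le C\frac{L''}{L'}\,\Pm(\zeta_x\le T_n).
\]
We divide \eqref{ent} by $n$ and let first $n$, then $L'$, and then $L''$ tend to
infinity. This proves \eqref{ces}.

By \eqref{ces}, for fixed $\delta$ the averages of $\Pm(\tau_j>t)$ over
$(n,(1+\delta)n]$ and over $[(1-\delta)n,n]$ tend to $\pi_\infty$. We average
\eqref{key} and \eqref{down} for (E1) over these ranges, bounding the norms by
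$2n$. It follows that
\begin{align*}
\limsup_{n\to\infty}\Pm(\tau_n>t)&\le(1+\eps)\pi_\infty+C_\eps\delta,\\
\pi_\infty&\le(1+\eps)\liminf_{n\to\infty}\Pm(\tau_n>t)+C_\eps\delta .
\end{align*}
Letting $\delta\to0$ and then $\eps\to0$ gives $\Pm(\tau_n>t)\to\pi_\infty$. The
limit law is proper by \eqref{tailup}, and the bounds on it follow from
\eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
By \eqref{up} for (E2),
\[
\Pm(R_k=n)\le\frac Cn\,\Pm(n\le R_k\le2n)^{1/2}.
\]
The two bounds in \eqref{tails} now give \eqref{locbd}. Together with \eqref{LR},
this shows that the law $\nu$ of $\Lambda$ has no atoms.

Fix $x>0$. Let $f^+$ and $f^-$ be the supremum and the infimum of all
subsequential limits of $k^{1/\alpha}\Pm(R_k=n_k)$, taken over all sequences with
$n_kk^{-1/\alpha}\to x$. For $0<\delta\le1/2$ put
\[
A^+_\delta=\frac{\nu([x,(1+\delta)x])}{\delta x},\qquad
A^-_\delta=\frac{\nu([x/(1+\delta),x])}{\delta x}.
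\]
For (E2) the norms in \eqref{key} and \eqref{down} are at most $1$. Averaging
these two inequalities and using \eqref{LR}, we get
\begin{equation}\label{pm}
f^+\le(1+\eps)A^+_\delta+C_{\eps,x}\delta,\qquad
A^-_\delta\le(1+\eps)f^-+C_{\eps,x}\delta .
\end{equation}

To compare $A^+_\delta$ with $A^-_\delta$ we let the walk run a little longer. Put
$k'=\lceil(1+\delta)^\alpha k\rceil$. For (E4) we have
$\sum_jZ_j\le\one\{R_{k'}>R_k\}$. Hence \eqref{up} gives
\begin{align*}
\Pm(R_k=n)&\le\Pm(R_{k'}=n)+\Pm(T_n\le k<T_{n+1}\le k')\\
&\le\Pm(R_{k'}=n)+\frac Cn\,\Pm(R_{k'}>R_k)^{1/2}.
\end{align*}
Sum over $x\le nk^{-1/\alpha}\le(1+\delta)x$ and let $k\to\infty$. Since
$k^{-1/\alpha}R_{k'}$ converges in law to $(1+\delta)\Lambda$, we obtain
\begin{equation}\label{time}
A^+_\delta\le A^-_\delta+\frac Cx\,\omega(\delta)^{1/2},\qquad
\omega(\delta)=\limsup_{k\to\infty}\Pm(R_{k'}>R_k).
\end{equation}
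Let $r=\lfloor\delta^{1/(2\alpha)}k^{1/\alpha}\rfloor$. By time reversal and
\eqref{max},
\[
\Pm(R_{k'}>R_k)\le\Pm\big([-r,r]\not\subset S[0,k]\big)+C(k'-k)r^{-\alpha}.
\]
Since $k/r^\alpha\ge\delta^{-1/2}$, Lemma \ref{lem:cover} shows that
$\omega(\delta)\to0$ as $\delta\to0$.

Combining \eqref{pm} and \eqref{time}, and letting $\delta\to0$ and then
$\eps\to0$, we find that $f^+=f^-$. Denote this value by $f(x)$. We have shown
that $k^{1/\alpha}\Pm(R_k=n_k)\to f(x)$ whenever $n_kk^{-1/\alpha}\to x$.
Convergence along all such sequences implies that $f$ is continuous and that the
convergence is uniform on compact subsets of $(0,\infty)$. By \eqref{locbd} it is
uniform on all of $(0,\infty)$. Finally, \eqref{LR} and dominated convergence show
that $f$ is the density of $\nu$.
\end{proof}

\end{document}
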